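\documentclass[a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\RE}{Re}
\def\p{\partial}
\def\m{\mathbf m}
\def\one{\mathbf 1}
\def\ii{\sqrt{-1}}
\def\D{\mathcal D}
\def\tD{\widetilde{\mathcal D}}
\def\K{\mathbb K}
\def\M{\mathbb M}
\def\Lp{\mathcal L}
\def\RL{\mathcal I}
\title[Connection problem with arbitrary multiplicities]
{The connection problem for rigid Fuchsian equations with arbitrary multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
By the work of Katz \cite{Kz}, a rigid Fuchsian equation on the Riemann sphere
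is obtained from an equation of order one by additions and middle convolutions.
Oshima \cite[Theorem~9.2]{O1} stated a closed formula for the connection
coefficient between two exponents of multiplicity one, and he proved it for any
number of singular points in \cite[Chapter~12]{O2}.
For higher multiplicities he defined generalized connection coefficients, which
are minors of the connection matrix, and evaluated them in examples.
The general case is left as a problem in \cite[Chapter~14]{O2}, together with
the questions whether these coefficients converge under a certain shift of the
exponents and whether their zeros are simple.
For systems of Okubo normal form there are also Okubo's determinant formula
\cite{Ok} and the connection formulas of Yokoyama \cite{Yo} and Konnai \cite{Kn}.

In this note we remove the assumption on the multiplicities.
In \S\ref{sec:C} we evaluate every generalized connection coefficient of every
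rigid Fuchsian equation (Theorem~\ref{thm:c}).
The gamma factors in the denominator are indexed by the decompositions of the
\textsl{multiples} of the spectral type into two rigid tuples.
The formula shows that the limit in question always exists and that the zeros
need not be simple.

In \S\ref{sec:M} we treat the whole connection matrices (Theorem~\ref{thm:M}).
They become trigonometric functions of the exponents after a change of basis
within each space of local solutions belonging to one exponent, and we give the
determinant of each of these changes of basis as a product of gamma functions.
The individual entries are not such products in general (Remark~\ref{rem:opt}).

\section{Rigid decompositions}\label{sec:R}
Fix $k\ge2$ and positive integers $n_0,\dots,n_k$.
Let $Q$ be the lattice of integer arrays $\beta=(\beta_{j,\nu})$, where
$0\le j\le k$ and $1\le\nu\le n_j$, such that
$\ord\beta:=\sum_\nu\beta_{j,\nu}$ is independent of $j$.
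With the unit arrays $e_{j,\nu}$ we put
\begin{gather*}
 (\beta|\beta'):=\sum_{j,\nu}\beta_{j,\nu}\beta'_{j,\nu}
   -(k-1)\ord\beta\cdot\ord\beta',\\
 \one:=\sum_je_{j,1},\qquad \rho_{j;\nu,\nu'}:=e_{j,\nu}-e_{j,\nu'},\qquad
 s\beta:=\beta-(\beta|\one)\one.
\end{gather*}
We use the following facts (\cite{CB}, \cite[\S7]{O1}, \cite{Kc}).
The lattice $Q$ is the root lattice of a Kac-Moody root system with the simple
roots $\one$ and $\rho_{j;\nu+1,\nu}$.
The set $R_+$ of positive real roots consists of the rigid tuples of partitions,
which have positive order and may have parts equal to $0$, and of the
$\rho_{j;\nu,\nu'}$ with $\nu>\nu'$.
The reflection $s$ permutes $R_+\setminus\{\one\}$, and an element of the Weyl
group makes only finitely many positive roots negative.

From now on $\m$ is a rigid tuple and $n=\ord\m$.
\begin{dfn}
A \textsl{rigid decomposition of degree $d$} of $\m$ is an expression
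\begin{equation}\label{eq:dec}
 d\,\m=\beta+\beta^*\qquad(d\in\mathbb Z_{>0})
\end{equation}
with rigid tuples $\beta\ne\m$ and $\beta^*$.
The set of the tuples $\beta$ which occur is denoted by $\D(\m)$.
\end{dfn}
The rigid decompositions of \cite{O1} are those of degree one.
Since $\m$, $\beta$ and $\beta^*$ have square length $2$, the degree is
$d=d_\beta:=(\m|\beta)$.
For any $\beta\in Q$ we therefore put $\beta^*:=d_\beta\m-\beta$, so that
$-\beta^*$ is the reflection of $\beta$ with respect to $\m$.
The set
\[
 \tD(\m):=\{\beta\in R_+\setminus\{\m\}\,;\,\beta^*\in R_+\}
\]
is finite, and $*$ is an involution of it without fixed points.
It is a symmetric version of the set of roots which governs reducibility in
\cite{O2}.
\begin{lmm}\label{lem:D}
{\rm i)\ } $\tD(\m)$ is the disjoint union of $\D(\m)$ and the pairs
$\{\rho,\rho^*\}$, where $\rho=\rho_{j;\nu,\nu'}$ with $\nu>\nu'$ and
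$m_{j,\nu}>m_{j,\nu'}$.

{\rm ii)\ } If $n\ge2$ and $(\m|\one)>0$, then $\m':=s\m$ is rigid and
\begin{equation}\label{eq:Drec}
 \tD(\m)=s\tD(\m')\sqcup\{\one,\one^*\}.
\end{equation}
\end{lmm}
\begin{proof}
i) If $\beta$ and $\beta^*$ are positive, then $d_\beta>0$, and at most one of
them has order $0$. Conversely, if $\rho\in R_+$ has order $0$ and $d_\rho>0$,
then $\rho^*$ has positive order and belongs to $R_+$.

ii) We have $\m'\in R_+$. If $\ord\m'$ were $0$, then $n=-(\m'|\one)\le1$.
Hence $\m'$ is rigid.
The root $\one^*$ has positive order, so $\one\in\tD(\m)$, while
$\one\notin\tD(\m')$ because $(\m'|\one)<0$.
Now \eqref{eq:Drec} follows because $s$ permutes $R_+\setminus\{\one\}$ and
intertwines the involutions attached to $\m$ and $\m'$.
\end{proof}
For $I\subset\{1,\dots,n_0\}$ and $J\subset\{1,\dots,n_1\}$ we put
\begin{equation}
 \epsilon(\beta):=\sum_{\nu\in I}\beta_{0,\nu}-\sum_{\nu\in J}\beta_{1,\nu}.
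\end{equation}
A \textsl{renumbering} is a permutation of the indices $\nu$ for each $j$, which
carries along $I$, $J$ and all other data.
The next lemma refines the inequality on which Katz's algorithm rests; the
latter is the case $I=J=\emptyset$.
\begin{lmm}\label{lem:Katz}
Suppose $\epsilon(\m)=0$. After a renumbering we have $(\m|\one)>0$ and either
$1\notin I\cup J$ or $1\in I\cap J$.
\end{lmm}
\begin{proof}
Put $r=\sum_{\nu\in I}m_{0,\nu}=\sum_{\nu\in J}m_{1,\nu}$.
Let $a_0$ and $a_1$ be the maxima of $m_{0,\nu}$ over $I$ and of $m_{1,\nu}$
over $J$, and let $b_0$ and $b_1$ be the maxima over the complements $I^c$ and
$J^c$, with $\max\emptyset=0$.
Put $q=\sum_{j\ge2}\max_\nu m_{j,\nu}-(k-1)n$. Then
\[
 2=(\m|\m)\le r(a_0+a_1+q)+(n-r)(b_0+b_1+q).
\]
One of the two terms is positive, and we give the number $1$ to indices at which
the maxima in that term are attained.
\end{proof}

\section{Middle convolutions}\label{sec:mc}
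Fix distinct points $z_0,\dots,z_{k-1}\in\mathbb C$ and put $z_k=\infty$.
For complex numbers $\lambda=(\lambda_{j,\nu})$ and $\beta\in Q$ put
\[
 \Lambda(\beta):=\sum_{j,\nu}\beta_{j,\nu}\lambda_{j,\nu}-\ord\beta,\qquad
 |\{\lambda_\beta\}|:=\Lambda(\beta)+1.
\]
We always assume that $\lambda$ lies on the hyperplane $\mathcal H$ defined by
the Fuchs relation $|\{\lambda_\m\}|=0$.
All our formulas are identities of meromorphic functions on $\mathcal H$, so it
suffices to prove them for generic $\lambda$.

For $n\ge2$ we put $\m'=s\m$, $\mu=\Lambda(\one)$ and
\begin{equation}\label{eq:lam}
 \begin{aligned}
 \lambda'_{j,1}&=\lambda_{j,1},&\lambda'_{j,\nu}&=\lambda_{j,\nu}+\mu
   &&(j<k,\ \nu\ge2),\\
 \lambda'_{k,1}&=\lambda_{k,1}-2\mu,&\lambda'_{k,\nu}&=\lambda_{k,\nu}-\mu
   &&(\nu\ge2).
 \end{aligned}
\end{equation}
Objects attached to $(\m',\lambda')$ carry a prime.
A direct calculation gives $\Lambda'=\Lambda\circ s$, and
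$\lambda\mapsto\lambda'$ is an affine involution with integer coefficients which
maps $\mathcal H$ onto $\mathcal H'$.
We will use the following result.
\begin{thm}[{\cite[Chapters 3, 5 and 6]{O2}}]\label{thm:O}
{\rm i)\ } For generic $\lambda\in\mathcal H$ there is a unique monic Fuchsian
operator $P_\m(\lambda)$ of order $n$, regular outside $\{z_0,\dots,z_k\}$,
whose exponents at $z_j$ are $\lambda_{j,\nu}+i$ $(0\le i<m_{j,\nu})$ and whose
local monodromies are semisimple. Its coefficients are polynomial in $\lambda$.

{\rm ii)\ } Suppose that $n\ge2$, $(\m|\one)>0$, and that $\lambda$ is generic
subject to
\begin{equation}\label{eq:norm}
 \lambda_{j,1}=0\quad(j<k),\qquad\text{so that}\quad
 \lambda_{k,1}=1+\mu,\quad\lambda'_{k,1}=1-\mu.
\end{equation}
Let $j<k$ and $\nu\ge2$. If $u\in(x-z_j)^{\lambda_{j,\nu}}\mathbb C\{x-z_j\}$ is
annihilated by $P_\m(\lambda)$, then the regularized integral
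\[
 \RL_j^\mu u(x):=\frac1{\Gamma(\mu)}\int_{z_j}^xu(t)(x-t)^{\mu-1}dt
\]
is annihilated by $P_{\m'}(\lambda')$.
\end{thm}
The condition \eqref{eq:norm} can always be achieved by an \textsl{addition},
that is, by dividing the solutions of both equations by
$\prod_{j<k}(x-z_j)^{\lambda_{j,1}}$. This does not change $\Lambda$.
Since $\Lambda(\beta)$ is not constant on $\mathcal H$ for a root $\beta$ of
order $0$ or $1$, we may then assume that the following numbers and their primed
versions are not integers: $\mu$, the $\lambda_{j,\nu}$ with $j=k$ or $\nu\ge2$,
and the $\lambda_{j,\nu}-\lambda_{j,\nu'}$ with $\nu\ne\nu'$.

Let $t_j$ be a local coordinate at $z_j$.
The \textsl{normalized local solutions} are
\[
 u_{j,\nu,i}=t_j^{\lambda_{j,\nu}}\bigl(t_j^i+O(t_j^{m_{j,\nu}})\bigr)
 \in t_j^{\lambda_{j,\nu}}\mathbb C\{t_j\}\qquad(0\le i<m_{j,\nu}).
\]
They are meromorphic in $\lambda$, and we arrange them in a column $\mathbf u_j$
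in the lexicographic order of $(\nu,i)$.
For a set $A$ of indices let $a_1,a_2,\ldots$ be the exponents
$\lambda_{j,\nu}+i$ with $\nu\in A$ in this order, and put
\[
 \Delta_j(A):=\prod_{p<q}(a_q-a_p),\qquad \Delta_j:=\Delta_j(\{1,\dots,n_j\}).
\]
The Wronskian of $\mathbf u_j$ with respect to $t_j$ has the leading coefficient
$\Delta_j$. The Wronskian with respect to $x$ is a constant multiple of
$\prod_{l<k}(x-z_l)^{w_l}$, where
\begin{equation}
 w_l:=\sum_\nu\Bigl(m_{l,\nu}\lambda_{l,\nu}+\binom{m_{l,\nu}}2\Bigr)-\binom n2.
\end{equation}
In the situation of Theorem~\ref{thm:O} ii), with $t_j=x-z_j$, termwise
integration gives
\begin{equation}\label{eq:RL}
 \RL_j^\mu u_{j,\nu,i}
 =\frac{\Gamma(\lambda_{j,\nu}+i+1)}{\Gamma(\lambda'_{j,\nu}+i+1)}\,
  u'_{j,\nu,i}\qquad(j<k,\ \nu\ge2).
\end{equation}

In the rest of this section and in \S\ref{sec:C} we assume $z_0=0$, $z_1=1$ and
$z_j\notin[0,1]$ for $j\ge2$, and we take $t_0=x$ and $t_1=1-x$.
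The \textsl{connection matrix} $C$ is defined by $\mathbf u_0=C\mathbf u_1$ on
the interval $(0,1)$.
The following lemma is of a well-known type (cf.~\cite[Chapter~12]{O2},
\cite{Yo}).
\begin{lmm}\label{lem:entry}
In the situation of Theorem~\ref{thm:O} {\rm ii)} we have, for $\nu,\nu'\ge2$,
\[
 C'_{\nu,i;\nu',i'}
 =\frac{\Gamma(\lambda'_{0,\nu}+i+1)}{\Gamma(\lambda_{0,\nu}+i+1)}\cdot
  \frac{\Gamma(-\lambda'_{1,\nu'}-i')}{\Gamma(-\lambda_{1,\nu'}-i')}\cdot
  C_{\nu,i;\nu',i'}.
\]
\end{lmm}
\begin{proof}
Put $y=1-x$ and $u=u_{0,\nu,i}$.
The entry $C_{\nu,i;\nu',i'}$ is the coefficient of $y^{\lambda_{1,\nu'}+i'}$ in
the expansion of $u$ at $x=1$.
Take $y_0>0$ smaller than the radius of convergence of this expansion and split
the integral $\RL_0^\mu u$ at $1-y_0$.
The first part is holomorphic at $x=1$.
To the second part we apply termwise, for $0<y<y_0$,
\[
 \frac1{\Gamma(\mu)}\int_y^{y_0}\eta^b(\eta-y)^{\mu-1}d\eta
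 =\frac{\Gamma(-b-\mu)}{\Gamma(-b)}y^{b+\mu}
 +\frac1{\Gamma(\mu)}\sum_{l=0}^\infty\binom{\mu-1}l
  \frac{(-y)^ly_0^{b+\mu-l}}{b+\mu-l}.
\]
This formula is obtained from $\int_y^\infty-\int_{y_0}^\infty$ by analytic
continuation in $b$.
Keep $u$ fixed and regard $\mu$ as a free variable.
The sum over the exponents $b$ converges locally uniformly as long as no $b+\mu$
is an integer, so the resulting identity extends from $\RE\mu>0$ to all such
$\mu$. The sums over $l$ contribute a function holomorphic at $y=0$.
Hence the coefficient of $y^{b+\mu}$ in $\RL_0^\mu u$ is
$\Gamma(-b-\mu)/\Gamma(-b)$ times that of $y^b$ in $u$.
The lemma now follows from \eqref{eq:RL}.
\end{proof}

\section{Connection problem}\label{sec:C}
Put $\Gamma_p(y):=\Gamma(y)\Gamma(y+1)\cdots\Gamma(y+p-1)$, with $\Gamma_0=1$,
and
\[
 G(\beta):=\Gamma_{d_\beta}\bigl(|\{\lambda_\beta\}|\bigr)\qquad(d_\beta>0).
\]
Then $G(s\beta)=G'(\beta)$ and
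$|\{\lambda_{\beta^*}\}|=2-d_\beta-|\{\lambda_\beta\}|$.
For $\nu\ne\nu'$, with $y=\lambda_{j,\nu}-\lambda_{j,\nu'}$ and
$p=\min\{m_{j,\nu},m_{j,\nu'}\}$, we define
\begin{gather*}
 \Gamma^+_{j;\nu,\nu'}:=\Gamma_p(y+m_{j,\nu}-p+1),\qquad
 \Gamma^-_{j;\nu,\nu'}:=\Gamma_p(y-m_{j,\nu'}+1),\\
 X_{j;\nu,\nu'}:=\prod_{a=0}^{m_{j,\nu}-1}\prod_{b=0}^{m_{j,\nu'}-1}(y+a-b).
\end{gather*}
The functional equation of $\Gamma$ gives
\begin{equation}\label{eq:X}
 \Gamma^+_{j;\nu,\nu'}=X_{j;\nu,\nu'}\,\Gamma^-_{j;\nu,\nu'}.
\end{equation}
If $m_{j,\nu}>m_{j,\nu'}$ and $\rho=\rho_{j;\nu,\nu'}$, the definitions give
\begin{equation}\label{eq:leg}
 \Gamma^+_{j;\nu,\nu'}\,G(\rho)=\Gamma_{m_{j,\nu}}(y+1),\qquad
 \Gamma^-_{j;\nu',\nu}\,G(\rho^*)=\Gamma_{m_{j,\nu}}(1-y-m_{j,\nu}).
\end{equation}
If $m_{j,\nu}\le m_{j,\nu'}$, then \eqref{eq:leg} holds with the factors $G$
omitted.
\begin{dfn}[{cf.~\cite[\S12.3]{O2}}]
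Suppose $\sum_{\nu\in I}m_{0,\nu}=\sum_{\nu\in J}m_{1,\nu}=r$.
The \textsl{generalized connection coefficient} $c(I\rightsquigarrow J)$ is the
minor of $C$ of size $r$ formed by the rows $(\nu,i)$ with $\nu\in I$ and the
columns $(\nu',i')$ with $\nu'\in J$.
\end{dfn}
\begin{thm}\label{thm:c}
Let $\m$ be any rigid tuple and let $I$, $J$ and $r$ be as above.

{\rm i)\ } We have $\epsilon(\beta)\in\{0,1,-1\}$ for every $\beta\in\D(\m)$.

{\rm ii)\ } We have
\begin{gather}
 c(I\rightsquigarrow J)=(-1)^{\binom r2}\,\frac{\Delta_0(I)}{\Delta_1(J)}\cdot
  \Phi(\lambda)\cdot\prod_{j=2}^{k-1}\Bigl(1-\frac1{z_j}\Bigr)^{L_j},
  \label{eq:c}\\
 \Phi(\lambda):=\frac{\displaystyle
   \prod_{\nu\in I,\ \nu'\notin I}\Gamma^+_{0;\nu,\nu'}\cdot
   \prod_{\nu\notin J,\ \nu'\in J}\Gamma^-_{1;\nu,\nu'}}
  {\displaystyle\prod_{\beta\in\D(\m),\ \epsilon(\beta)=1}
   \Gamma_{d_\beta}\bigl(|\{\lambda_\beta\}|\bigr)}.\label{eq:Phi}
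\end{gather}
The powers, which are absent when $k=2$, have their principal values.
The $L_j$ are affine functions of $\lambda$ with integer coefficients.
If $n=1$, then $L_j=rw_j$. If $n\ge2$, then after a renumbering as in
Lemma~\ref{lem:Katz}
\begin{equation}\label{eq:L}
 L_j=\begin{cases}L'_j&(1\notin I\cup J),\\
   L'_j+w_j-w'_j&(1\in I\cap J).\end{cases}
\end{equation}

{\rm iii)\ } Let $\lambda+t\epsilon$ be obtained from $\lambda$ by adding $t$ to
$\lambda_{0,\nu}$ for $\nu\in I$ and $-t$ to $\lambda_{1,\nu}$ for $\nu\in J$.
Then $\Phi(\lambda+t\epsilon)\to1$ as $t\to+\infty$.
\end{thm}
\begin{proof}
We use induction on $n$. A renumbering changes neither $\Phi$ nor
$c(I\rightsquigarrow J)\Delta_1(J)/\Delta_0(I)$.
If $n=1$, then $\D(\m)=\emptyset$ and $\Phi=1$, and the theorem follows from the
solution $x^{w_0}(1-x)^{w_1}\prod_{j=2}^{k-1}(1-x/z_j)^{w_j}$.
Let $n\ge2$. By Lemma~\ref{lem:Katz} we may assume that $(\m|\one)>0$ and that
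one of the following two cases occurs.

\smallskip
Case (A): $1\notin I\cup J$.
Renumbering the indices $\nu\ge2$, we may assume that $I$ and $J$ are final
segments. Since $\epsilon(\one)=0$, we have $\epsilon\circ s=\epsilon$ and
$\epsilon(\one^*)=0$.
By the induction hypothesis and Lemma~\ref{lem:D} i) we have $|\epsilon|\le1$ on
$\tD(\m')$, and \eqref{eq:Drec} proves i).

Among the pairs $\{\rho,\rho^*\}$ in Lemma~\ref{lem:D} i), the elements with
$\epsilon=1$ are the $\rho_{0;\nu,\nu'}$ with $\nu\in I$, $\nu'\notin I$ and the
$\rho^*_{1;\nu,\nu'}$ with $\nu\in J$, $\nu'\notin J$.
Hence \eqref{eq:leg} turns \eqref{eq:Phi} into
\[
 \Phi=\frac{\displaystyle
  \prod_{\nu\in I,\ \nu'\notin I}
   \Gamma_{m_{0,\nu}}(\lambda_{0,\nu}-\lambda_{0,\nu'}+1)
  \prod_{\nu\in J,\ \nu'\notin J}
   \Gamma_{m_{1,\nu}}(\lambda_{1,\nu'}-\lambda_{1,\nu}-m_{1,\nu}+1)}
  {\displaystyle\prod_{\beta\in\tD(\m),\ \epsilon(\beta)=1}G(\beta)}.
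\]
By \eqref{eq:Drec} the denominator is the same for $\Phi$ and $\Phi'$.
In the numerator only the factors with $\nu'=1$ change. Thus, with
$y_{j,\nu}=\lambda_{j,\nu}-\lambda_{j,1}$,
\begin{equation}\label{eq:ratio}
 \frac{\Phi'}{\Phi}
 =\prod_{\nu\in I}\frac{\Gamma_{m_{0,\nu}}(y_{0,\nu}+\mu+1)}
   {\Gamma_{m_{0,\nu}}(y_{0,\nu}+1)}
  \prod_{\nu\in J}\frac{\Gamma_{m_{1,\nu}}(1-y_{1,\nu}-\mu-m_{1,\nu})}
   {\Gamma_{m_{1,\nu}}(1-y_{1,\nu}-m_{1,\nu})}.
\end{equation}
The addition leading to \eqref{eq:norm} changes the normalized solutions of each
exponent by a scalar and a unipotent triangular matrix. It divides both
$c=c(I\rightsquigarrow J)$ and $c'$ by
$\prod_{j=2}^{k-1}(1-1/z_j)^{r\lambda_{j,1}}$.
Therefore Lemma~\ref{lem:entry} shows that $c'/c$ equals the right hand side of
\eqref{eq:ratio}. Since $r$, $\Delta_0(I)$ and $\Delta_1(J)$ are the same for
both equations, we have ii) with $L_j=L'_j$.

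The shift by $t\epsilon$ fixes $\mu$ and commutes with \eqref{eq:lam}.
After the shift the two products in \eqref{eq:ratio} are asymptotic to
$t^{r\mu}$ and $t^{-r\mu}$, which proves iii).

\smallskip
Case (B): $1\in I\cap J$.
We may assume that $I$ and $J$ are initial segments.
The substitution $x\mapsto1-x$ interchanges $z_0$ and $z_1$, and replaces $C$ by
$C^{-1}$ and $1-1/z_j$ by its inverse.
Denote by a bar the objects attached to the new equation and the sets
$\bar I=J^c$ and $\bar J=I^c$. They fall under Case (A), so the theorem holds
for them. We have $\bar\epsilon=\epsilon$ as linear forms on $Q$, which gives i).
By \eqref{eq:X},
\[
 \Phi=\bar\Phi\,\frac{X_0}{X_1},\qquad
 X_0:=\prod_{\nu\in I,\ \nu'\notin I}X_{0;\nu,\nu'},\quad
 X_1:=\prod_{\nu\notin J,\ \nu'\in J}X_{1;\nu,\nu'}.
\]
Both shifts replace $\Lambda$ by $\Lambda+t\epsilon$, and they make $X_0$ and
$X_1$ monic polynomials in $t$ of degree $r(n-r)$. This gives iii).

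Jacobi's identity for complementary minors gives $c=\det C\cdot\bar c$, and the
comparison of the Wronskians of $\mathbf u_0$ and $\mathbf u_1$ gives
\[
 \det C=(-1)^{\binom n2}\frac{\Delta_0}{\Delta_1}
  \prod_{j=2}^{k-1}\Bigl(1-\frac1{z_j}\Bigr)^{w_j}.
\]
Here $\Delta_0=(-1)^{r(n-r)}\Delta_0(I)\Delta_0(I^c)X_0$ and
$\Delta_1=\Delta_1(J)\Delta_1(J^c)X_1$.
Since $\binom n2=\binom r2+\binom{n-r}2+r(n-r)$, the formula for $\bar c$ yields
\eqref{eq:c} with $L_j=w_j-\bar L_j$.
The same relation holds for $\m'$, and $\bar L_j=\bar L'_j$.
Hence we have \eqref{eq:L}.
\end{proof}
\begin{rem}\label{rem:c}
{\rm i)\ } Suppose $r=1$. For $n\ge2$ we have $b_j\ge a_j$ in the proof of
Lemma~\ref{lem:Katz}, so Case (A) suffices.
The induction then shows that $d_\beta=1$ whenever $\beta\in\D(\m)$ and
$\epsilon(\beta)\ne0$, because the roots $\rho$ involved have degree at most $r$.
Thus \eqref{eq:c} becomes the formula of \cite[Theorem~9.2]{O1} and
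\cite[Chapter~12]{O2}.

{\rm ii)\ } The shift by $t\epsilon$ does not change $\Delta_0(I)$,
$\Delta_1(J)$ or $L_j$. Hence $c(I\rightsquigarrow J)$ converges under this
shift to a non-zero meromorphic function.
The existence of such a limit is the first step of the procedure proposed in
\cite[\S12.3]{O2}.

{\rm iii)\ } The shift adds $t$ to the argument of every gamma function in
\eqref{eq:Phi}. By Theorem~\ref{thm:c} iii) and Stirling's formula, the
numerator and the denominator have the same sum of arguments and the same number
of factors. In particular
\begin{equation}\label{eq:count}
 \sum_{\substack{\beta\in\D(\m)\\ \epsilon(\beta)=1}}d_\beta
 =\sum_{\substack{\nu\in I\\ \nu'\notin I}}\min\{m_{0,\nu},m_{0,\nu'}\}
 +\sum_{\substack{\nu\in J\\ \nu'\notin J}}\min\{m_{1,\nu},m_{1,\nu'}\}.
\end{equation}
This identity certifies that the lists of decompositions in the examples below
are complete.
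\end{rem}
\begin{exa}[even family]
Let $\m=(1^{2q};\,q,q;\,q,q-1,1)$ with $q\ge2$, let $I$ be any set of $q$
indices and let $J=\{1\}$. The tuples
\[
 e_{0,i}+e_{1,\nu}+e_{2,1},\qquad
 e_{0,i}+e_{0,i'}+e_{1,1}+e_{1,2}+e_{2,1}+e_{2,2}\quad(i<i')
\]
give rigid decompositions of degree one, and $q^2+q$ of them satisfy
$\epsilon\ne0$, as \eqref{eq:count} requires.
With $a_i=\lambda_{0,i}$ and
$\kappa=\lambda_{1,1}+\lambda_{1,2}+\lambda_{2,1}+\lambda_{2,2}$ we obtain
\begin{align*}
 c(I\rightsquigarrow J)
 &=(-1)^{\binom q2}\frac{\Delta_0(I)}{\prod_{i=0}^{q-1}i!}\cdot
 \frac{\prod_{i\in I,\,i'\notin I}\Gamma(a_i-a_{i'}+1)}
  {\prod_{\substack{i<i'\\ i,i'\in I}}\Gamma(a_i+a_{i'}+\kappa-1)
   \prod_{\substack{i<i'\\ i,i'\notin I}}\Gamma(2-a_i-a_{i'}-\kappa)}\\
 &\quad\cdot\frac{\prod_{i=0}^{q-1}\Gamma(\lambda_{1,2}-\lambda_{1,1}-i)}
  {\prod_{i\in I}\Gamma(a_i+\lambda_{1,2}+\lambda_{2,1})
   \prod_{i\notin I}\Gamma(1-a_i-\lambda_{1,1}-\lambda_{2,1})}.
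\end{align*}
\end{exa}
\begin{exa}[multiple zeros]
Let $\m=211,211,211$, $I=\{1\}$ and $J=\{2,3\}$.
The elements of $\D(\m)$ with $\epsilon=1$ are $100,100,010$ and $100,100,001$,
of degree one, and $100,100,100$, of degree two:
\[
 2\m=(100,100,100)+(322,322,322).
\]
With $\kappa_\nu=\lambda_{0,1}+\lambda_{1,1}+\lambda_{2,\nu}$ we obtain
\[
 c(I\rightsquigarrow J)=\frac{\prod_{\nu=2}^3
  \Gamma(\lambda_{0,1}-\lambda_{0,\nu}+2)\,\Gamma(\lambda_{1,1}-\lambda_{1,\nu})}
  {(\lambda_{1,2}-\lambda_{1,3})\,
   \Gamma(\kappa_1)\Gamma(\kappa_1+1)\Gamma(\kappa_2)\Gamma(\kappa_3)},
\]
which is an instance of Okubo's determinant formula \cite{Ok}.
It has double zeros along $\kappa_1=-1,-2,\ldots$.
Multiple zeros also occur between two single exponents.
For $\m=321,3111,3111$ and $I=J=\{1\}$, the tuple $\beta=010,1000,1000$ satisfies
$d_\beta=2$ and $\epsilon(\beta^*)=1$.
\end{exa}

\section{Connection matrices}\label{sec:M}
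Theorem~\ref{thm:c} does not exhaust the connection problem.
For the rigid tuple $33,222,21111$, for example, it applies only with $r=0$ and
$r=n$. We now consider all the connection matrices together.

The points $z_0,\dots,z_{k-1}$ are again arbitrary.
After a rotation and a relabelling we may assume $\RE z_0<\dots<\RE z_{k-1}$.
Take $t_j=x-z_j$ for $j<k$ and $t_k=1/x$.
We consider the solutions on the complement of the half lines
$z_j-\ii\,\mathbb R_{\ge0}$, with $\arg(x-z_j)=\frac\pi2$ vertically above $z_j$
and $\arg x=\frac\pi2$ at $\ii\infty$.
Define $C_{j,l}$ by $\mathbf u_j=C_{j,l}\mathbf u_l$.

Let $\M$ be the field of meromorphic functions on $\mathcal H$ and let $\K$ be
the subfield generated over $\mathbb C$ by the $e^{\pi\ii\lambda_{j,\nu}}$.
A \textsl{power factor} is a product $\prod_{l<j<k}(z_j-z_l)^{L_{j,l}}$, where
the $L_{j,l}$ are affine functions of $\lambda$ with integer coefficients.
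There are none but $1$ when $k=2$ and $(z_0,z_1)=(0,1)$.
Choose a subset $\D^+$ of $\D(\m)$ containing exactly one element of each pair
$\{\beta,\beta^*\}$ and put
\begin{equation}\label{eq:gamma}
 \gamma_{j,\nu}:=\frac{\displaystyle\prod_{\nu'\ne\nu}\Gamma^+_{j;\nu,\nu'}}
 {\displaystyle\prod_{\beta\in\D^+}
  \Gamma_{d_\beta}\bigl(|\{\lambda_\beta\}|\bigr)^{\beta_{j,\nu}}}.
\end{equation}
\begin{thm}\label{thm:M}
For any rigid tuple $\m$ there exist $T_j\in GL(n,\K)$, block diagonal matrices
$B_j=\bigoplus_\nu B_{j,\nu}$ with $B_{j,\nu}\in GL(m_{j,\nu},\M)$, and power
factors $\varpi_{j,\nu}$ such that
\begin{equation}
 C_{j,l}=B_j\,T_jT_l^{-1}B_l^{-1}\quad(0\le j,l\le k),\qquad
 \det B_{j,\nu}=\varpi_{j,\nu}\,\gamma_{j,\nu}.
\end{equation}
\end{thm}
The theorem immediately gives the following.
\begin{crl}\label{cor:inv}
Let $f$ be a polynomial in the entries of the matrices $C_{j,l}$.
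Suppose that for any block diagonal matrices $A_j=\bigoplus_\nu A_{j,\nu}$ the
substitution $C_{j,l}\mapsto A_jC_{j,l}A_l^{-1}$ multiplies $f$ by
$\prod(\det A_{j,\nu})^{\epsilon_{j,\nu}}$.
Then the value of $f$ belongs to
$\K\cdot\prod(\varpi_{j,\nu}\gamma_{j,\nu})^{\epsilon_{j,\nu}}$.
\end{crl}
For the proof of the theorem we write $f\equiv g$ if $f/g$ is the product of an
element of $\K^\times$ and a power factor.
Since $\Gamma_p(y)\Gamma_p(2-p-y)=\pm(\pi/\sin\pi y)^p$, we have by \eqref{eq:X}
\begin{equation}\label{eq:refl}
 G(\beta)G(\beta^*)\equiv1,\qquad
 \Gamma^+_{j;\nu,\nu'}\Gamma^+_{j;\nu',\nu}\equiv X_{j;\nu,\nu'}.
\end{equation}
Let $V$ be the $n$-dimensional vector space over $\M$ spanned by the normalized
solutions, and let $V_{j,\nu}$ be spanned by the $u_{j,\nu,i}$.
A $\K$-form $V_\K$ of $V$ is \textsl{admissible} if every $V_{j,\nu}$ is defined
over $\K$. Equivalently, every local monodromy is defined over $\K$, since its
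eigenvalues belong to $\K$ and separate the $V_{j,\nu}$.
For such a form let $\tau_{j,\nu}$ be the determinant of the matrix expressing
the $u_{j,\nu,i}$ by a basis of $V_{j,\nu}\cap V_\K$.
If $\omega\prod_{l<k}(x-z_l)^{w_l}$ is the Wronskian of a basis of $V_\K$, then
\begin{equation}\label{eq:omega}
 \omega\equiv\Delta_j\Big/\prod_\nu\tau_{j,\nu}\qquad(0\le j\le k).
\end{equation}
Put $\Delta_j^\circ:=\Delta_j(\{2,\dots,n_j\})$ and
$g_{j,\nu}:=\Gamma_{m_{j,\nu}}(\lambda_{j,\nu}-\lambda_{j,1}+1)$ for $\nu\ge2$.
The map $\lambda\mapsto\lambda'$ identifies the fields $\M$ and $\K$ with those
attached to $\m'$. The following proposition is proved in \S\ref{sec:apd}.
\begin{prp}\label{prp:step}
Suppose $n\ge2$ and $d:=(\m|\one)>0$.
For any admissible form of $V'$ there is an admissible form of $V$ such that
\begin{align}
 \tau_{j,\nu}/g_{j,\nu}&\equiv\tau'_{j,\nu}/g'_{j,\nu}
  \qquad(0\le j\le k,\ \nu\ge2),\label{eq:a}\\
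 \omega\,\omega'&\equiv\Gamma_d(\mu+1)\prod_{j=0}^k
  \Bigl(\Delta_j^\circ\prod_{\nu\ge2}\frac{g_{j,\nu}}{\tau_{j,\nu}}\Bigr).
  \label{eq:b}
\end{align}
\end{prp}
\begin{proof}[Proof of Theorem~\ref{thm:M}]
It suffices to find an admissible form with
\begin{equation}\label{eq:goal}
 \tau_{j,\nu}\equiv\gamma_{j,\nu}\qquad\text{for all }j,\ \nu.
\end{equation}
Indeed, we can then choose bases of the $V_{j,\nu}\cap V_\K$ for which
$\tau_{j,\nu}/\gamma_{j,\nu}$ is a power factor.
We let $B_{j,\nu}$ express the $u_{j,\nu,i}$ by these bases, and let $T_j$
express their union over $\nu$ by a fixed basis of $V_\K$.

Replacing $\beta\in\D^+$ by $\beta^*$ multiplies $\gamma_{j,\nu}$ by
$G(\beta)^{d_\beta m_{j,\nu}}$ modulo $\K^\times$, while replacing $V_\K$ by
$fV_\K$ multiplies $\tau_{j,\nu}$ by $f^{-m_{j,\nu}}$.
Hence the existence of a form satisfying \eqref{eq:goal} is independent of
$\D^+$. It is also independent of the numbering.

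For a set $\mathcal E$ of representatives of the pairs $\{\beta,\beta^*\}$ in
$\tD(\m)$ put
\begin{gather*}
 E_{j,\nu}:=\prod_{\beta\in\mathcal E}G(\beta)^{\beta_{j,\nu}},\qquad
 E:=\prod_{\beta\in\mathcal E}G(\beta)^{\ord\beta}=\prod_\nu E_{j,\nu},\\
 \theta_{j,\nu}:=\prod_{\nu'<\nu}
  \Gamma_{m_{j,\nu}}(\lambda_{j,\nu}-\lambda_{j,\nu'}+1)
  \prod_{\nu'>\nu}\frac{X_{j;\nu',\nu}}
  {\Gamma_{m_{j,\nu'}}(\lambda_{j,\nu'}-\lambda_{j,\nu}+1)}.
\end{gather*}
If $\mathcal E$ consists of $\D^+$ and the roots $\rho$ in Lemma~\ref{lem:D} i),
then \eqref{eq:leg} and \eqref{eq:refl} give
$\gamma_{j,\nu}\equiv\theta_{j,\nu}/E_{j,\nu}$.
By the same rescaling as above, our task is therefore to find, for one and hence
for every $\mathcal E$, an admissible form with
\begin{equation}\label{eq:goal2}
 \tau_{j,\nu}\equiv\theta_{j,\nu}/E_{j,\nu}.
\end{equation}
Note that
\begin{equation}\label{eq:theta}
 \prod_\nu\theta_{j,\nu}\equiv\Delta_j,\qquad
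 \prod_{\nu\ge2}\frac{\theta_{j,\nu}}{g_{j,\nu}}\equiv\Delta_j^\circ.
\end{equation}
In particular \eqref{eq:goal2} implies $\omega\equiv E$.

We use induction on $n$. If $n=1$, then $\gamma_{j,\nu}=1$ and we take
$V_\K=\K\prod_{l<k}(x-z_l)^{w_l}$.
If $n\ge2$, we may assume $d=(\m|\one)>0$ by Lemma~\ref{lem:Katz}.
Choose $\mathcal E'$ and a form of $V'$ satisfying \eqref{eq:goal2}, and take
the form of $V$ given by Proposition~\ref{prp:step}.
By \eqref{eq:Drec} we may take $\mathcal E=s\mathcal E'\sqcup\{\one\}$.

For $\nu\ge2$ we have $E_{j,\nu}=E'_{j,\nu}$ and
$\theta_{j,\nu}/g_{j,\nu}=\theta'_{j,\nu}/g'_{j,\nu}$, so \eqref{eq:a} gives
\eqref{eq:goal2} for $\nu\ge2$.
Since $G(\one)=\Gamma_d(\mu+1)$ and
$\ord\beta+\ord s\beta=\sum_j\sum_{\nu\ge2}\beta_{j,\nu}$, it follows from
\eqref{eq:b} and \eqref{eq:theta} that
\[
 \omega\,\omega'\equiv G(\one)\prod_{j=0}^k\prod_{\nu\ge2}E_{j,\nu}=EE'.
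\]
As $\omega'\equiv E'$, we obtain $\omega\equiv E$.
Now \eqref{eq:omega} and \eqref{eq:theta} give \eqref{eq:goal2} for $\nu=1$.
\end{proof}
\begin{rem}\label{rem:opt}
{\rm i)\ } The matrices $T_j$ and the factors $\varpi_{j,\nu}$ are produced by
the induction. We do not give closed formulas for them.

{\rm ii)\ } Corollary~\ref{cor:inv} does not extend to the individual entries.
For $\m=111,21,111$ one entry of $C_{0,1}$ is
${}_3F_2(a_1,a_2,a_3;b_1,b_2;1)$ (cf.~\cite{W}).
On the hyperplane $a_1=-1$ it equals $1-a_2a_3/(b_1b_2)$, whose zeros form a
single irreducible quadric.
On the other hand, let $f$ be an element of $\K$ times a quotient of products of
gamma functions with affine arguments.
If the restriction of $f$ to this hyperplane is a non-zero meromorphic function,
its divisor is the sum of a divisor supported on hyperplanes and a divisor
invariant under a lattice of translations.
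Hence this entry is not of the form $f$.
\end{rem}

\section{Appendix}\label{sec:apd}
We prove Proposition~\ref{prp:step} by viewing the middle convolution as
multiplication by $\xi^{-\mu}$ after a Laplace transformation, as in \cite{Kz}
and \cite{O2}.
The contour argument is classical (cf.~\cite{BJL}, \cite{DR}), and the
comparison of Wronskians is a form of Okubo's determinant formula.

An addition changes the $\tau_{j,\nu}$ only by power factors and elements of
$\K^\times$, so we may assume \eqref{eq:norm}.
Linear algebra is done over $\M$, and integrals are evaluated at generic
$\lambda$.
Let $M_j$ be the monodromy around $z_j$ in the positive direction, and put
$M=M_{k-1}\cdots M_0$. It acts on $V_{k,\nu}$ by $e^{-2\pi\ii\lambda_{k,\nu}}$.
Put
\[
 S_j:=\bigoplus_{\nu\ge2}V_{j,\nu}=(M_j-1)V\quad(j<k),\qquad
 S:=\bigoplus_{j<k}S_j,\qquad N:=\dim S,
\]
where the last sum is external. Define $\sigma:S\to V$ and $h:V\to S$ by
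\[
 \sigma\bigl((v_j)_j\bigr):=\sum_jv_j,\qquad
 h(v):=\bigl((M_j-1)M_{j-1}\cdots M_0v\bigr)_j.
\]
Then $\sigma h=M-1$ is invertible, so $\iota:=h(M-1)^{-1}$ is a section of
$\sigma$ and
\[
 S=\bigoplus_{\nu=0}^{n_k}S^{(\nu)},\qquad S^{(0)}:=\ker\sigma,\quad
 S^{(\nu)}:=\iota(V_{k,\nu})\quad(\nu\ge1).
\]
For $\arg\xi=-\frac\pi2$ we define $\Lp$ on $S$ by the regularized integrals
\[
 \Lp v(\xi):=\int_{z_j}^{z_j+\ii\infty}e^{-\xi x}v(x)\,dx\qquad(v\in S_j).
\]
The next lemma holds for both $(\m,\lambda)$ and $(\m',\lambda')$.
\begin{lmm}\label{lem:Lap}
{\rm i)\ } The Wronskian of the $N$ functions $\Lp u_{j,\nu,i}$
$(j<k,\ \nu\ge2)$ has the form $Ae^{a\xi}\xi^b$ with
$A\equiv\prod_{j<k}\bigl(\Delta_j^\circ\prod_{\nu\ge2}g_{j,\nu}\bigr)$.
In particular $\Lp$ is injective.

{\rm ii)\ } The functions in $\Lp(S^{(0)})$ are entire.
For $v=\sum_{i\ge0}c_ix^{-\lambda_{k,\nu}-i}\in V_{k,\nu}$ we have
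\begin{equation}\label{eq:Hankel}
 \Lp(\iota v)=\sum_{i\ge0}c_i\,\Gamma(1-\lambda_{k,\nu}-i)\,
  \xi^{\lambda_{k,\nu}-1+i}.
\end{equation}
\end{lmm}
\begin{proof}
Let $\ell_j$ be the path which comes down from $z_j+\ii\infty$, turns once
around $z_j$ in the positive direction and goes back up.
For $v\in V$ we have $\int_{\ell_j}e^{-\xi x}v\,dx=\Lp\bigl((M_j-1)v\bigr)$.

i) Put $N_j=n-m_{j,1}=\dim S_j$ and write
\[
 \prod_{j<k}(x-z_j)^{N_j}P_\m(\lambda)=\sum_{l=0}^np_l(x)\p_x^l.
\]
The $p_l$ are polynomials because each $z_j$ is a regular singular point with
holomorphic solutions $t_j^i+O(t_j^{m_{j,1}})$ for $i<m_{j,1}$.
We have $\deg p_n=N$ and $\deg p_l\le N-n+l$ because $\infty$ is a regular
singular point. Integration by parts along the $\ell_j$ shows that $\Lp(S)$ is
annihilated by
\[
 \sum_lp_l(-\p_\xi)\,\xi^l
 =(-1)^N\bigl(\xi^n\p_\xi^N-(a\xi^n+b\xi^{n-1})\p_\xi^{N-1}+\cdots\bigr)
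\]
with constants $a$ and $b$. Hence the Wronskian is $Ae^{a\xi}\xi^b$, and we can
find $A$ by letting $\xi\to\infty$.

By Watson's lemma,
$\Lp u_{j,\nu,i}=\Gamma(\lambda_{j,\nu}+i+1)e^{-\xi z_j}f_{j,\nu,i}(\xi)$ with
$f_{j,\nu,i}\sim\xi^{-\lambda_{j,\nu}-i-1}$, and the asymptotic expansion can be
differentiated. Insert
\[
 \p_\xi^l(e^{-\xi z_j}f)=e^{-\xi z_j}\sum_q\binom lq(-z_j)^{l-q}f^{(q)}
\]
in the Wronskian and apply the Cauchy--Binet formula.
A non-zero term uses $N_j$ distinct orders $q$ for each $j$, and each derivative
lowers the growth by one power of $\xi$.
Thus the leading term uses $q=0,\dots,N_j-1$.
It is the product of the gamma and exponential factors, a confluent Vandermonde
determinant of the distinct numbers $-z_j$, and the Wronskians of the
$f_{j,\nu,i}$ for fixed $j$.
The latter have the leading coefficients $\pm\Delta_j^\circ$, which proves i).

ii) Deform the paths to pass through a point $x_0$ above all the $z_j$.
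Then $\Lp\bigl((v_j)_j\bigr)$ is the sum of the entire functions
$\int_{z_j}^{x_0}e^{-\xi x}v_j\,dx$ and
$\int_{x_0}^{x_0+\ii\infty}e^{-\xi x}\sum_jv_j\,dx$.
This proves the first claim.

The composite of $\ell_0,\dots,\ell_{k-1}$, taken in this order, can be deformed
into a path $\ell$ on which the series for $v$ converges uniformly.
Hence $\Lp(hv)=\int_\ell e^{-\xi x}v\,dx$, and \eqref{eq:Hankel} follows from
Hankel's formula
$\int_\ell e^{-\xi x}x^{-y}dx=(e^{-2\pi\ii y}-1)\Gamma(1-y)\xi^{y-1}$.
\end{proof}
\begin{proof}[Proof of Proposition~\ref{prp:step}]
By \eqref{eq:RL} the maps $\RL_j^\mu$ define an isomorphism $\RL:S\to S'$.
We have $\Lp'\RL=\xi^{-\mu}\Lp$.
Indeed, for $v=(x-z_j)^y\varphi(x)$ with a fixed $\varphi$ this follows from
Fubini's theorem when $\RE y$ and $\RE\mu$ are positive, and in general by
analytic continuation in $y$ and $\mu$.
By Lemma~\ref{lem:Lap} ii) the spaces $\Lp(S^{(\nu)})$ are the eigenspaces of
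the monodromy of $\Lp(S)$ at $\xi=0$. Comparing the exponents there, we obtain
\begin{equation}\label{eq:swap}
 \RL S^{(0)}=S'^{(1)},\qquad\RL S^{(1)}=S'^{(0)},\qquad
 \RL S^{(\nu)}=S'^{(\nu)}\quad(\nu\ge2).
\end{equation}

The admissible form of $V'$ defines a $\K$-form of $S'$.
The maps $\sigma'$ and $h'$, and hence all the $S'^{(\nu)}$, are defined over
$\K$. Transport this form by $\RL^{-1}$ to a form $S_\K$ of $S$.
The summands $V_{j,\nu}$ of $S$ are defined over $\K$, and so are the
$S^{(\nu)}$ by \eqref{eq:swap}.
Therefore $V_\K:=\sigma(S_\K)$ is a $\K$-form of $V$ for which $\sigma$, $\iota$
and the $V_{k,\nu}$ are defined over $\K$.
Then the same holds for $M$ and for $h=\iota(M-1)$.
Since $M_j\cdots M_0-1$ is the sum of the first $j+1$ components of $h$, every
$M_j$ is defined over $\K$, and $V_\K$ is admissible.
For $j<k$ the relation \eqref{eq:a} follows from \eqref{eq:RL}.

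By \eqref{eq:Hankel} and \eqref{eq:swap}, the space $\Lp(S^{(\nu)})$ has the
exponents $\lambda_{k,\nu}-1+i$ $(0\le i<m_{k,\nu})$ at $\xi=0$ if $\nu\ge1$,
and the exponents $0,\dots,m'_{k,1}-1$ if $\nu=0$.
Let $\hat\tau_\nu$ be the determinant of the matrix expressing its normalized
basis by the image of a basis of $S^{(\nu)}\cap S_\K$.
We apply \eqref{eq:Hankel} to both equations and use
$\Gamma(y)\Gamma(1-y)\equiv1$. For $\nu\ge2$ we have
$\Gamma_{m_{k,\nu}}(\lambda_{k,\nu})=g'_{k,\nu}$ and
$\Gamma_{m_{k,\nu}}(\lambda'_{k,\nu})=g_{k,\nu}$, so that
\begin{gather*}
 \hat\tau_\nu\equiv\tau_{k,\nu}\,g'_{k,\nu}\equiv\tau'_{k,\nu}\,g_{k,\nu}
  \qquad(\nu\ge2),\\
 \hat\tau_1\equiv\tau_{k,1}\,\Gamma_{m_{k,1}}(1+\mu),\qquad
 \hat\tau_0\equiv\tau'_{k,1}\,\Gamma_{m'_{k,1}}(1-\mu).
\end{gather*}
The first line proves \eqref{eq:a} for $j=k$.

Finally we compute in two ways the constant $A_0$ in the Wronskian
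$A_0e^{a\xi}\xi^b$ of the image of a basis of $S_\K$.
By Lemma~\ref{lem:Lap} i),
\begin{equation}\label{eq:A1}
 A_0\equiv\prod_{j<k}\Bigl(\Delta_j^\circ
  \prod_{\nu\ge2}\frac{g_{j,\nu}}{\tau_{j,\nu}}\Bigr).
\end{equation}
Letting $\xi\to0$ we get $A_0\equiv\hat\Delta/\prod_{\nu\ge0}\hat\tau_\nu$,
where $\hat\Delta$ is the product of the differences of the $N$ exponents at
$\xi=0$. With $p=m'_{k,1}=m_{k,1}-d$ we have
\[
 \hat\Delta=\pm\frac{\Delta_k\Delta'_k}{\Delta_k^\circ}\,Y,\qquad
 Y:=\prod_{i=0}^{m_{k,1}-1}\prod_{i'=0}^{p-1}(\mu+i-i')
 \equiv\Gamma_p(\mu+d+1)\,\Gamma_p(1-\mu),
\]
as in \eqref{eq:refl}. Since
$\Gamma_{m_{k,1}}(1+\mu)=\Gamma_d(\mu+1)\Gamma_p(\mu+d+1)$, the relation
\eqref{eq:omega} for $j=k$ gives
\begin{equation}\label{eq:A2}
 A_0\equiv\frac{\omega\,\omega'}
  {\Gamma_d(\mu+1)\,\Delta_k^\circ\prod_{\nu\ge2}(g_{k,\nu}/\tau_{k,\nu})}.
\end{equation}
The comparison of \eqref{eq:A1} and \eqref{eq:A2} proves \eqref{eq:b}.
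\end{proof}

\end{document}
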